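\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\half}{\tfrac12}
\newcommand{\ev}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\od}[1]{\langle #1\rangle}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}

\title{\bf The Ramsey number of mixed-parity cycles:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ferguson determined the three-colour Ramsey number of two even cycles and one odd cycle whose lengths are large and in fixed proportion: for $a\geq b$ and $\ell$ odd,
$$R(C_{2a},C_{2b},C_\ell)=\max\{4a+2b-3,\ a+b+\ell-2\}.$$
His proof occupies two papers. We give a short proof which assumes only the Regularity Lemma, K\H{o}nig's theorem and P\'osa's theorem. It replaces the three-colour stability analysis by a two-colour statement about fractional vertex covers, and treats all ratios between the lengths together.
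\end{abstract}

The Ramsey number $R(G_1,G_2,G_3)$ is the least $N$ for which every red--blue--green colouring of the edges of $K_N$ contains a red $G_1$, a blue $G_2$ or a green $G_3$. For long cycles, its value depends on the parities of the three lengths.

For odd $n$, the value $R(C_n,C_n,C_n)=4n-3$ conjectured by Bondy and Erd\H{o}s~\cite{BE} was obtained asymptotically by \L uczak~\cite{Lu} and exactly, for large $n$, by Kohayakawa, Simonovits and Skokan~\cite{KSS}. For three even cycles, Figaj and \L uczak~\cite{FL1} found the asymptotic value, and Benevides and Skokan~\cite{BS} showed that $R(C_n,C_n,C_n)=2n$ for large even $n$.

Figaj and \L uczak~\cite{FL2} also found the asymptotic values for mixed parities, and Ferguson~\cite{F1,F2,F3} made these exact. Write $\ev{x}$ and $\od{x}$ for $x$ rounded down to an even and to an odd integer respectively. Our subject is the main result of~\cite{F1,F2}:

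\begin{thA}[Ferguson]
Let $\alpha_1\geq\alpha_2>0$ and $\alpha_3>0$. Then, for all sufficiently large $n$,
$$R(C_{\ev{\alpha_1n}},C_{\ev{\alpha_2n}},C_{\od{\alpha_3n}})=\max\big\{2\ev{\alpha_1n}+\ev{\alpha_2n}-3,\ \half\ev{\alpha_1n}+\half\ev{\alpha_2n}+\od{\alpha_3n}-2\big\}.$$
\end{thA}

The original proof, which is the only one we know of, rests on a stability theorem for connected-matchings in three-coloured almost-complete graphs. That theorem is proved across the two papers, with the help of several earlier Ramsey and stability results. It leaves three families of near-extremal colourings, which are then eliminated in six separate cases.

We prove Theorem~A in full without using any earlier Ramsey-type result. Throughout, we put
$$2a=\ev{\alpha_1n},\qquad 2b=\ev{\alpha_2n},\qquad \ell=\od{\alpha_3n},\qquad N=\max\{4a+2b-3,\ a+b+\ell-2\}.$$
Thus $a\geq b$, and the \emph{forbidden} cycles are a red $C_{2a}$, a blue $C_{2b}$ and a green $C_\ell$.

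\section{Lower bounds}

Two standard colourings (see~\cite{FL2,F1}) show that $N-1$ vertices do not force a forbidden cycle.

For the first, take a red clique on $2a-1$ vertices, add $b-1$ further vertices, and colour all the new edges blue. Take two copies of this graph and join them completely in green. The red components have fewer than $2a$ vertices. A blue cycle has at least half of its vertices in one of the two sets of size $b-1$. The green graph is bipartite. This colouring has $4a+2b-4$ vertices.

For the second, take disjoint sets $A$, $B$ and $D$ of sizes $a-1$, $b-1$ and $\ell-1$. Colour the edges meeting $A$ red, the other edges meeting $B$ blue, and the edges inside $D$ green. A red cycle has at least half of its vertices in $A$, a blue cycle has at least half in $B$, and a green cycle lies in $D$. This colouring has $a+b+\ell-3$ vertices.

\section{Key steps in the proof}

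Suppose that a colouring of $K_N$ has no forbidden cycle. We reach a contradiction in three steps.

First, regularity describes each colour, up to $o(n^2)$ edges, by a bounded number of \emph{blocks} with fractional vertex covers of small weight (Section~\ref{s:reg}). The reduced graph plays no further part.

Second, we consider two sets, possibly overlapping, with almost no green edges between them. If their sizes are at least about $a+b$ and $2a+b$, then one of these two bounds is tight and the colouring has a rigid form. This is Theorem~B, stated in Section~\ref{s:stab} and proved in Section~\ref{s:pfB}. Its proof uses only the red and blue covers. The green blocks always supply such a pair of sets (Section~\ref{s:main2}).

Third, we obtain the exact bound by counting (Section~\ref{s:main1}). Theorem~B provides a large set $K$, and every vertex of the graph has linearly many neighbours in $K$ in some colour. One lemma (Section~\ref{s:tools}) bounds exactly the number of such vertices in each colour. No edge between two exceptional vertices is ever examined.

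Several of these ideas come from earlier work. Lemma~\ref{l:cover} is a dual form of \L uczak's connected-matching method~\cite{Lu,FL2}, in the fractional version described by Letzter~\cite{Le}. Merging small components and then sorting the vertices into boundedly many types appears in~\cite{Le}. Related reductions to finite weighted problems are used by Jenssen and Skokan~\cite{JS} and, with K\H{o}nig covers, by Ai and Yin~\cite{AY}.

The closest relatives of Theorem~B are the lemma of Figaj and \L uczak on graphs with a hole~\cite[Lemma~12]{FL2} and the theorem of Balogh, Kostochka, Lavrov and Liu~\cite{BKLL} on connected-matchings in two-coloured multipartite graphs. The latter has the same two thresholds, and a stability version for $a=b$. Both papers also reduce three colours to two by decomposing one colour class. Absorbing leftover vertices through a degree condition for Hamiltonicity follows Ferguson~\cite{F1}.

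\section{Cycles, covers and regularity}\label{s:reg}

A pair $(U,U')$ of disjoint vertex sets is \emph{$\epsilon$-regular} if, whenever $S\subseteq U$ and $S'\subseteq U'$ satisfy $|S|\geq\epsilon|U|$ and $|S'|\geq\epsilon|U'|$, the edge densities of $(S,S')$ and $(U,U')$ differ by at most $\epsilon$. If such a pair has density at least $d$ and $S'$ is as above, then fewer than $\epsilon|U|$ vertices of $U$ have fewer than $(d-\epsilon)|S'|$ neighbours in $S'$.

\begin{theorem}[Szemer\'edi~\cite{Sz}]\label{t:reg}
For every $\epsilon>0$ there is $T$ such that every graph on $N\geq T$ vertices has a vertex partition $V_0,V_1,\dots,V_t$ with $1/\epsilon\leq t\leq T$, $|V_0|\leq\epsilon N$ and $|V_1|=\dots=|V_t|$, in which all but at most $\epsilon t^2$ of the pairs $(V_i,V_j)$, $1\leq i<j\leq t$, are $\epsilon$-regular.
\end{theorem}

We also use K\H{o}nig's theorem~\cite[Theorem~1.1.1]{LP}: in a bipartite graph, a largest matching and a smallest vertex cover have the same size.

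Suppose that the vertices of a graph are partitioned into \emph{blocks} and given \emph{weights} $w(v)\in\{0,\half,1\}$. We call vertices $u$ and $v$, not necessarily distinct, \emph{linked} if they lie in the same block and $w(u)+w(v)\geq1$.

\begin{lemma}\label{l:cover}
Let $c>0$ and $0<\gamma<1/10$, and let $N$ be sufficiently large. If a graph $F$ on $N$ vertices has no cycle of length $k$, where $k\geq cN$, then there are a partition into at most $2/c+1$ blocks and a choice of weights such that
\begin{itemize}
\item[(i)] all but at most $2\gamma N^2$ edges of $F$ join linked vertices;
\item[(ii)] each block $Q$ has total weight at most $k/2+2\gamma N$, unless $k$ is odd and $Q$ has a partition $P\cup P'$ with the following properties: each of $P$ and $P'$ spans at most $2\gamma N^2$ edges, and every vertex of $F$ has at most $\gamma N$ neighbours in $P$ or at most $\gamma N$ neighbours in $P'$.
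\end{itemize}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{t:reg} with $\epsilon=\gamma^2$. Call $V_1,\dots,V_t$ \emph{clusters} and let $m$ be their common size. Let $\cG$ be the graph on the clusters whose edges are the $\epsilon$-regular pairs of density at least $2\gamma$. At most $(\gamma+3\epsilon)N^2\leq2\gamma N^2$ edges of $F$ lie outside these pairs. We first show that
\begin{itemize}
\item[$(*)$] if $U_1,\dots,U_{k-1}$ is a walk in $\cG$ visiting each cluster at most $(1-2\gamma)m$ times, then no vertex has at least $\gamma m$ neighbours in each of $U_1$ and $U_{k-1}$.
\end{itemize}
Suppose that $x_0$ is such a vertex. Reserve a set $S$ of $\lceil\epsilon m\rceil$ of its neighbours in $U_{k-1}$. We choose $x_i\in U_i$ for $i=1,\dots,k-2$ in turn, calling a vertex \emph{free} if it is neither in $S$ nor already one of the $x_i$. Every cluster always has at least $\gamma m$ free vertices, and $x_0$ has at least $\epsilon m$ free neighbours in $U_1$. Suppose that $x_{i-1}$ has at least $\epsilon m$ free neighbours in $U_i$. By regularity, one of them is adjacent to at least a $\gamma$-fraction of the free vertices of $U_{i+1}$ or, when $i=k-2$, to at least a $\gamma$-fraction of $S$. Take this vertex as $x_i$. As $\gamma^2m=\epsilon m$, the process continues, and a neighbour of $x_{k-2}$ in $S$ finally closes a cycle of length $k$. This proves $(*)$.

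Now let $\cC$ be a component of $\cG$ and let $Q$ be the union of its clusters. Form a bipartite graph with two copies of each cluster of $\cC$, joining the first copy of $U$ to the second copy of $U'$ whenever $UU'$ is an edge of $\cC$. By K\H{o}nig's theorem, it has a matching and a vertex cover of the same size $p\leq|V(\cC)|$. Give each vertex of a cluster $U$ a weight equal to half the number of copies of $U$ in the cover. The weights on adjacent clusters then sum to at least~$1$, and $Q$ has total weight $pm/2\leq|Q|/2$. The matching gives a list of $p$ edges of $\cC$, with repetitions allowed, in which each cluster appears at most twice.

Suppose that $pm/2>k/2+2\gamma N$. Let $U$ and $U'$ be clusters of $\cC$, possibly equal, that are joined by a walk whose length has the parity of $k$. We can choose this walk to visit every cluster of $\cC$ and to have length less than $4T$. Going along a listed edge and back lengthens it by two. Allowing up to $(1-3\gamma)m/2$ such detours for each entry of the list, we can add any even amount up to
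$$(1-3\gamma)pm-2p\geq pm-3\gamma N-2T\geq k.$$
So we can make the length exactly $k-2$, while visiting each cluster at most $(1-3\gamma)m+4T\leq(1-2\gamma)m$ times. By $(*)$, no vertex has at least $\gamma m$ neighbours in each of $U$ and $U'$.

Since $\cC$ has an edge, some vertex does have at least $\gamma m$ neighbours in some cluster $U$ of $\cC$. Taking $U'=U$ shows that $k$ is odd and $\cC$ is bipartite. Taking $U$ and $U'$ in opposite classes then shows that the unions $P$ and $P'$ of the two classes are as in~(ii).

The sets $Q$, together with the vertices of $V_0$ as singletons of weight $0$, therefore satisfy (i) and~(ii). While two of these sets have at most $k/2$ vertices each, replace them by their union. Each set still has weight at most half its size, so a merged set has weight at most $k/2$. At the end, at most $2N/k+1\leq 2/c+1$ sets remain, and these are the blocks.
\end{proof}

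\section{Definitions and notation}\label{s:def}

Suppose from now on that, for infinitely many $n$, there is a colouring of the complete graph on a set $V$ of $N$ vertices with no forbidden cycle. Fix one for each such $n$. All sets below depend on $n$, and $n$ tends to infinity through these values.

For $X\subseteq V$ and a weight function $w$, write
$$\mu(X)=\lim\frac{|X|}{n},\qquad w(X)=\lim\frac1n\sum_{x\in X}w(x).$$
We need only finitely many such limits, and we pass to subsequences without comment so that they exist. Put $\alpha=\alpha_1/2$, $\beta=\alpha_2/2$ and $\lambda=\alpha_3$; these are the limits of $a/n$, $b/n$ and $\ell/n$. Then $\nu=\mu(V)$ satisfies
\begin{equation}\label{e:nu}
\nu\geq4\alpha+2\beta,\qquad \nu-\alpha-\beta\geq\max\{\lambda,\ 2(\alpha+\beta)\}.
\end{equation}

Let $X,Y\subseteq V$, not necessarily disjoint. We call $(X,Y)$ \emph{red} if all but $o(n^2)$ of the pairs in $X\times Y$ are red edges, and similarly for the other colours. We call $(X,Y)$ \emph{green-free} if only $o(n^2)$ of these pairs are green edges.

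A vertex is \emph{red-attached} to a set $K$ if it has at least $\beta n/4$ red neighbours in $K$, and similarly for the other colours. If $\mu(K)>\beta$, then every vertex is attached to $K$ in at least one colour.

Apply Lemma~\ref{l:cover} to each colour and its forbidden length, with $c$ fixed and $\gamma\to0$ sufficiently slowly. We obtain red, blue and green blocks, with weights $w_1$, $w_2$ and $w_3$ respectively, and so a notion of being linked in each colour. We may assume the following.
\begin{itemize}
\item[(G1)] In each colour, the number of blocks does not depend on $n$, and all but $o(n^2)$ edges of that colour join vertices linked in that colour.
\item[(G2)] Every red block $Q$ has $w_1(Q)\leq\alpha$, and every blue block $Q$ has $w_2(Q)\leq\beta$.
\item[(G3)] Every green block $Q$ either has $w_3(Q)\leq\lambda/2$, or has a partition $P\cup P'$ such that $(P,P)$ and $(P',P')$ are green-free and no vertex of $V$ is green-attached to both $P$ and $P'$.
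\end{itemize}

\section{Two-colour stability result}\label{s:stab}

The following statement takes the place of the stability theorem of~\cite{F1,F2}. Its two outcomes correspond to the two lower-bound colourings.

\begin{thB}
Let $(X,Y)$ be green-free, with $\mu(X)\geq\alpha+\beta$ and $\mu(Y)\geq2\alpha+\beta$. Then one of the following holds.
\begin{itemize}
\item[(i)] $\mu(X\cup Y)=2\alpha+\beta$. Furthermore, if $X=Y$, there are disjoint $K,B\subseteq X$ with $\mu(K)=2\alpha$ and $\mu(B)=\beta$ such that $(K,K)$ is red and $(B,K)$ is blue, or else $\alpha=\beta$ and this holds with red and blue exchanged.
\item[(ii)] $\mu(X)=\alpha+\beta$. Furthermore, if $X\cap Y=\emptyset$, there are $A,B\subseteq X$ and $K\subseteq K'\subseteq Y$ with
$$\mu(A)=\alpha,\qquad\mu(B)=\beta,\qquad\mu(K)\geq\half\mu(Y),\qquad\mu(K')>\half\mu(Y)$$
such that $(A,K)$ is red, $(B,K)$ is blue and $(Y,K')$ is green.
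\end{itemize}
\end{thB}

\section{Tools}\label{s:tools}

\begin{theorem}[P\'osa~\cite{Po}]\label{t:posa}
A graph on $k\geq3$ vertices is Hamiltonian if, for every integer $j$ with $1\leq j<k/2$, it has fewer than $j$ vertices of degree at most $j$.
\end{theorem}

The next lemma turns approximate structure into exact bounds.

\begin{lemma}\label{l:count}
Fix a colour, let $k$ be its forbidden length, and let $\kappa=\lim k/n$. Let $(A,K)$ be a pair of this colour with $\mu(K)>\max\{\beta,\kappa/2\}$, and let $Z$ be the set of all vertices attached to $K$ in this colour. Then, for large $n$,
\begin{itemize}
\item[(i)] if $K\subseteq A$ and $\mu(A)\geq\kappa$, then $|Z|\leq k-1$;
\item[(ii)] if $k$ is even, $A\cap K=\emptyset$ and $\mu(A)\geq\kappa/2$, then $|Z|\leq k/2-1$.
\end{itemize}
\end{lemma}

\begin{proof}
We use only edges of the given colour. By averaging, all but $o(n)$ vertices of $A$ are adjacent to all but $o(n)$ vertices of $K$. Call these vertices of $A$ \emph{typical}, and all other vertices of $V$ \emph{atypical}. Typical vertices belong to $Z$.

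(i) Suppose that $|Z|\geq k$. Choose $S\subseteq Z$ of size $k$, taking first typical vertices of $K$, then other typical vertices, and then atypical ones. Only $o(n)$ vertices of $S$ are atypical. Since $|S\cap K|\geq\min\{k,|K|-o(n)\}$, each typical vertex has more than $k/2$ neighbours in $S$. If $S$ has any atypical vertices, then it contains all but $o(n)$ vertices of $K$, so each of them has at least $\beta n/5$ neighbours in $S$. By Theorem~\ref{t:posa}, $S$ spans a cycle of length $k$, a contradiction.

(ii) Suppose that $|Z|\geq k/2$. Choose $S\subseteq Z$ of size $k/2$, taking typical vertices first. Only $o(n)$ vertices of $S$ are atypical, so $|S\cap K|=o(n)$, and we can order $S$ cyclically with no two atypical vertices consecutive. We now choose distinct common neighbours in $K\setminus S$ for the consecutive pairs, greedily. We begin with the $o(n)$ pairs containing an atypical vertex, each of which has at least $\beta n/5$ common neighbours there. Each remaining pair has $|K|-o(n)>k/2$. This gives a cycle of length $k$, a contradiction.
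\end{proof}

\section{Proof of the stability result}\label{s:pfB}

Sort the vertices into classes according to their red and blue blocks, their weights $w_1$ and $w_2$, and their membership of $X$ and of $Y$. There are boundedly many classes. Discard those with $\mu=0$. This removes $o(n)$ vertices and affects neither the hypotheses nor the conclusions. Every non-empty union of the remaining classes has positive $\mu$. Consequently, when we sum a pointwise inequality over such a union, equality in the limit forces equality at every vertex.

Whether two vertices are red-linked or blue-linked depends only on their classes. If they are neither, then their classes form a green pair, by (G1). Since $(X,Y)$ is green-free,
\begin{equation}\label{e:link}
\text{every pair in $X\times Y$ is red-linked or blue-linked.}
\end{equation}

The following observation will give outcome (ii).
\begin{itemize}
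\item[$(\dagger)$] Suppose that $X\cap Y=\emptyset$ and that $X$ is partitioned into $A$ and $B$. Let $Q_1\supseteq A$ be a red block on which $w_1$ is the indicator function of $A$, and let $Q_2\supseteq B$ be a blue block on which $w_2$ is the indicator function of $B$. If $K\subseteq Y\cap Q_1\cap Q_2$, then $(A,K)$ is red, $(B,K)$ is blue and $(Y,K)$ is green.
\end{itemize}
Indeed, the vertices of $K$ are red-linked only to $A$ and blue-linked only to $B$, so this follows from (G1) and the fact that $(X,Y)$ is green-free.

\subsection*{Case A: {\rm One of $X$, $Y$ lies in a single red or blue block.}}

We first find a red block $Q_1$ and a blue block $Q_2$ such that
\begin{equation}\label{e:two}
\text{every pair in $X\times Y$ is red-linked within $Q_1$ or blue-linked within $Q_2$.}
\end{equation}
Suppose that $X$ or $Y$ lies in a blue block $Q_2$, so that every blue-linked pair in $X\times Y$ lies in $Q_2$. Let $s$ equal $w_2$ on $Q_2$ and $0$ elsewhere. As $\mu(X)>\beta$ and $\mu(Y)>2\beta$, there are $x_0\in X$ and $y_0\in Y$ with $s(x_0)<1$ and $s(y_0)=0$. By~\eqref{e:link}, they lie in a common red block $Q_1$.

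Let $(x,y)\in X\times Y$ be a pair that is not blue-linked, and hence is red-linked. If $s(x)<1$, then $x$ is red-linked to $y_0$. If $s(x)=1$, then $y\notin Q_2$, so $y$ is red-linked to $x_0$. Either way $x,y\in Q_1$, which proves~\eqref{e:two}. If $X$ or $Y$ lies in a red block, the same argument applies with the colours exchanged, since $\mu(X)>\alpha$ and $\mu(Y)>2\alpha$.

Let $r$ equal $w_1$ on $Q_1$ and let $s$ equal $w_2$ on $Q_2$, both being $0$ elsewhere. Then $r(V)\leq\alpha$ and $s(V)\leq\beta$. Call a vertex \emph{light} if $r+s\leq\half$ there; at all other vertices $r+s\geq1$.

\medskip
Suppose first that $X$ has no light vertex. Then
$$\alpha+\beta\leq\mu(X)\leq r(X)+s(X)\leq\alpha+\beta.$$
Hence $\mu(X)=\alpha+\beta$, with $r+s=1$ on $X$ and $r=s=0$ outside $X$. Assume that $X\cap Y=\emptyset$. By~\eqref{e:two}, each $x\in X$ has $r(x)=1$ or $s(x)=1$. Thus $r$ and $s$ are the indicator functions of sets $A$ and $B$ which partition $X$, and $\mu(A)=\alpha$, $\mu(B)=\beta$. By~\eqref{e:two} again, each vertex of $Y$ is red-linked to $A$ and blue-linked to $B$, so $Y\subseteq Q_1\cap Q_2$. Now $(\dagger)$ gives (ii) with $K=K'=Y$.

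\medskip
Suppose instead that $X$ has a light vertex. So does $Y$, because $\mu(Y)>\alpha+\beta$. If $x\in X$ and $y\in Y$ are both light, then by~\eqref{e:two} the pair $(r,s)$ takes the same value at $x$ and $y$, and this value is $(\half,0)$ or $(0,\half)$. Hence all light vertices of $X\cup Y$ share one of these two values.

If it is $(\half,0)$, then $2r+s\geq1$ on $X\cup Y$, and so
$$2\alpha+\beta\leq\mu(X\cup Y)\leq2r(V)+s(V)\leq2\alpha+\beta.$$
Thus $\mu(X\cup Y)=2\alpha+\beta$, and $X\cup Y$ consists of a set $K$ on which $(r,s)=(\half,0)$ and a set $B$ on which $(r,s)=(0,1)$, where $\mu(K)=2\alpha$ and $\mu(B)=\beta$. Assume that $X=Y$. We have $K\subseteq Q_1$, and applying~\eqref{e:two} to $B\times K$ gives $K\subseteq Q_2$. Therefore no pair in $K\times K$ is blue-linked and no pair in $B\times K$ is red-linked. So $(K,K)$ is red and $(B,K)$ is blue, which gives~(i).

If the shared value is $(0,\half)$, then the same calculation with $r+2s$ gives $2\alpha+\beta\leq\alpha+2\beta$. So $\alpha=\beta$, and we obtain (i) with the colours exchanged.

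\subsection*{Case B: {\rm Neither $X$ nor $Y$ lies in a single red or blue block.}}

Say that a vertex has \emph{position} $(i,j)$ if it lies in the $i$th red block and the $j$th blue block. The positions of $X$ do not all lie in one row or in one column, so two of them differ in both coordinates. Number the blocks so that these are $(1,2)$ and $(2,1)$. By~\eqref{e:link}, every vertex of $Y$ has position $(1,1)$ or $(2,2)$, and both occur because $Y$ does not lie in one block. By~\eqref{e:link} again, $X$ has no further positions. In particular, $X\cap Y=\emptyset$.

Let $K$ be the part of $Y$ in position $(1,1)$. By symmetry, we may assume that $\mu(K)\geq\half\mu(Y)>\alpha$. Let $Q_1$ and $Q_2$ be the red and blue blocks containing $K$, and partition $X$ into $A=X\cap Q_1$ and $B=X\cap Q_2$. By~\eqref{e:link}, all pairs in $A\times K$ are red-linked and all pairs in $B\times K$ are blue-linked.

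Let $\tau$ be the least value of $w_1$ on $K$. Then $w_1\geq1-\tau$ on $A$, so
$$\alpha\geq w_1(Q_1)\geq\tau\mu(K)+(1-\tau)\mu(A).$$
Since $\mu(K)>\alpha$, it follows that $\tau<1$ and $\mu(A)\leq\alpha$. Equality requires that $\tau=0$ and that $w_1$ is the indicator function of $A$ on $Q_1$. Likewise $\mu(B)\leq\beta$, with the corresponding condition for equality. As $\mu(X)\geq\alpha+\beta$, both equalities hold, and $(\dagger)$ applies.

If $\mu(K)>\half\mu(Y)$, we have (ii) with $K'=K$. Otherwise $\mu(Y\setminus K)=\half\mu(Y)$, and the same argument shows that $(Y,Y\setminus K)$ is green. We then have (ii) with $K'=Y$. This completes the proof of Theorem~B.\qed

\section{Proof of the main result -- Part I -- The two structures}\label{s:main1}

We apply Lemma~\ref{l:count} to each outcome of Theorem~B.

\begin{claim}\label{c:side}
If $(X,X)$ is green-free and $\mu(X)=2\alpha+\beta$, then at most $2a+b-2$ vertices of $V$ are not green-attached to $X$.
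\end{claim}

\begin{proof}
Since $\mu(X)>\alpha+\beta$, outcome (i) of Theorem~B holds for $(X,X)$. Let $K$ and $B$ be as given there. A vertex which is not green-attached to $X$ is red-attached or blue-attached to $K$. Apply Lemma~\ref{l:count}(i) to $(K,K)$ and Lemma~\ref{l:count}(ii) to $(B,K)$. The number of such vertices is at most $(2a-1)+(b-1)$ or, if the colours are exchanged, at most $(2b-1)+(a-1)$. Neither bound exceeds $2a+b-2$.
\end{proof}

\begin{claim}\label{c:cut}
There is no partition $V=X\cup Y$ such that $(X,Y)$ is green-free and $\mu(X),\mu(Y)\geq\alpha+\beta$.
\end{claim}

\begin{proof}
Suppose that there is one, with $\mu(Y)\geq\nu/2\geq2\alpha+\beta$, say. Since $\mu(X\cup Y)=\nu>2\alpha+\beta$, outcome (ii) of Theorem~B holds. Let $A$, $B$, $K$ and $K'$ be as given there. We have $\mu(Y)=\nu-\alpha-\beta$, so~\eqref{e:nu} gives
$$\mu(Y)\geq\lambda,\qquad\mu(K')>\lambda/2,\qquad\mu(K')\geq\mu(K)\geq\alpha+\beta.$$
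By Lemma~\ref{l:count}(ii), at most $a-1$ vertices are red-attached to $K$ and at most $b-1$ are blue-attached to $K$. Every other vertex is green-attached to $K$, and hence to $K'$. By Lemma~\ref{l:count}(i), applied to $(Y,K')$, there are at most $\ell-1$ of these. Thus $N\leq a+b+\ell-3$, a contradiction.
\end{proof}

\section{Proof of the main result -- Part II -- The green blocks}\label{s:main2}

Take green blocks one at a time, in decreasing order of $\mu$, until their union $Q$ first has $\mu(Q)\geq\alpha+\beta$. Let $W=V\setminus Q$. By (G1), $(Q,W)$ is green-free, so Claim~\ref{c:cut} gives $\mu(W)<\alpha+\beta$. By~\eqref{e:nu},
\begin{equation}\label{e:Q}
\mu(Q)>\max\{\lambda,\ 2(\alpha+\beta)\}.
\end{equation}
Had we taken more than one block, each would have $\mu<\alpha+\beta$, giving $\mu(Q)<2(\alpha+\beta)$. So $Q$ is a single green block, and (G3) leaves two cases.

\subsection*{Case I: {\rm $w_3(Q)\leq\lambda/2$.}}

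Let $I$, $D$ and $S$ be the sets of vertices of $Q$ on which $w_3$ equals $0$, $\half$ and $1$ respectively. Then $\mu(D)+2\mu(S)\leq\lambda<\mu(Q)$, so $\mu(I)>\mu(S)$. Put $X=W\cup I$ and $Y=I\cup D$. No pair in $X\times Y$ is green-linked, so $(X,Y)$ is green-free. By~\eqref{e:nu} and~\eqref{e:Q},
\begin{align*}
\mu(X)&=\nu-\mu(D)-\mu(S)\geq\nu-\lambda+\mu(S)\geq\alpha+\beta+\mu(S),\\
\mu(Y)&>\half\mu(Q)>\alpha+\beta,\\
\mu(X)+\mu(Y)&=\nu+\mu(I)-\mu(S)>4\alpha+2\beta.
\end{align*}
If $\mu(X)=\alpha+\beta$, then $\mu(S)=0$. In that case $(X,V\setminus X)=(X,D\cup S)$ is green-free, contrary to Claim~\ref{c:cut}. Hence both $\mu(X)$ and $\mu(Y)$ exceed $\alpha+\beta$, and one of them exceeds $2\alpha+\beta$. Theorem~B then applies to $(X,Y)$ or to $(Y,X)$, but neither of its outcomes is possible.

\subsection*{Case II: {\rm $Q$ has a partition $P\cup P'$ as in (G3).}}

We may assume that $\mu(P)\geq\mu(P')$. The pair $(P,P\cup W)$ is green-free, with
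$$\mu(P)\geq\half\mu(Q)>\alpha+\beta,\qquad\mu(P\cup W)\geq\half\nu\geq2\alpha+\beta.$$
Outcome (i) of Theorem~B therefore holds, so $\mu(P\cup W)=2\alpha+\beta$. It follows that
$$2\alpha+\beta\geq\mu(P)\geq\mu(P')=\nu-(2\alpha+\beta)\geq2\alpha+\beta,$$
and Claim~\ref{c:side} applies to both $P$ and $P'$. No vertex is green-attached to both sets, so $N\leq2(2a+b-2)=4a+2b-4$, a contradiction.

\medskip
Thus, for all sufficiently large $n$, every three-colouring of $K_N$ contains a forbidden cycle. Together with the lower bounds, this proves Theorem~A.\qed

\end{document}
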